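\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\spn}{span}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title{On the minimal dimension of an infra-nilmanifold with an\\ Anosov diffeomorphism but no expanding map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Der\'e and Witdouck proved that $12$ is the smallest dimension of an infra-nilmanifold which admits an Anosov diffeomorphism but no expanding map. We give a short proof of their theorem. For the lower bound, we replace the eigenvalues of an Anosov automorphism by vectors in a Euclidean space on which the Galois group acts by isometries. Elementary geometry of the orbits and one consequence of the Jacobi identity then produce a positive grading, without any classification of Lie algebras or Galois groups. For the upper bound, we give an infinite family of $12$-dimensional nilmanifolds of nilpotency class $3$, on which expanding maps are excluded by computing one trace.
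\end{abstract}

\section{Introduction}

Anosov diffeomorphisms and expanding maps are the two basic models of uniformly hyperbolic dynamics on a closed manifold, and both seem to force the manifold to be algebraic. For expanding maps this is a theorem of M.~Gromov \cite{gromov}: the manifold is homeomorphic to an infra-nilmanifold. For Anosov diffeomorphisms the same conclusion is a conjecture which goes back to S.~Smale \cite{smale}. It is therefore natural to compare the two existence problems on infra-nilmanifolds, where both become questions about a nilpotent Lie algebra. An Anosov diffeomorphism requires a hyperbolic automorphism whose eigenvalues are algebraic units \cite{manning,dekimpe}, and an expanding map exists exactly when there is a positive grading \cite{dd,dere17}.

The first nilmanifold with an Anosov diffeomorphism and no expanding map was found by J.~Der\'e \cite{dere17}. Afterwards J.~Der\'e and T.~Witdouck \cite{dw} constructed infinitely many in dimension $12$, deduced examples in all dimensions $\geq 14$, and showed that no infra-nilmanifold of dimension $<12$ has these properties. Their proof of the lower bound treats each possible number of generators of the Lie algebra in turn. It relies on the rank of an Anosov automorphism, on the Galois groups of quartic polynomials, on the behavior of automorphisms under decomposition into indecomposable factors, and on the classification of Anosov Lie algebras of type $(6,2)$ by J.~Lauret and C.~Will \cite{lw09}.

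The aim of this paper is to prove the same results without these tools. After recalling the translation to Lie algebras in Section \ref{sec:prelim}, we give the examples in Section \ref{sec:family}. They are $3$-step nilpotent, which is the least possible class, whereas those of \cite{dw} are $5$-step. In Section \ref{sec:weights} we attach to each eigenvalue a Euclidean vector, its weight. The number theory then reduces to the fact that every Galois orbit of weights lies on a sphere about the origin and has sum zero. The lower bound is proved in Section \ref{sec:gradings}, where we distinguish cases by the dimension $n_2$ of the second quotient of the lower central series. If $n_2\geq 3$, a splitting of this series is already a grading. If $n_2=2$, the Jacobi identity determines the $2$-step quotient, and a grading can be written down after a change of generators.

Several ideas come from earlier work. Building a grading from the Galois action on the eigenvalues is the strategy of \cite{dw}, and so is correcting a generator by a commutator. Our simplices are the geometric form of the full rank condition of T.~Payne \cite{payne}. Lemmas \ref{lem:small}(iii) and \ref{lem:split}(i) are versions of \cite[Propositions 6.3 and 5.4]{dw}, and Lemma \ref{lem:coprime} is a version of results of M.~Mainkar \cite[Section 3]{mainkar} on units of coprime degrees. Pfaffians were applied to Anosov Lie algebras in \cite{lauret08,lw09}, and the quadratic rational forms of Section \ref{sec:family} follow \cite{lauret03,dere16,dw}. We prove everything we need from these sources, and quote only Theorem \ref{thm:dictionary}.

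\section{Preliminaries}
\label{sec:prelim}

This section fixes the notation and states the known results which turn the problem into algebra.

\subsection{Infra-nilmanifolds}

An infra-nilmanifold $M$ is finitely covered by a nilmanifold $\Gamma\backslash N$. Here $N$ is a simply connected nilpotent Lie group and the lattice $\Gamma$ is the translation subgroup of $\pi_1(M)$. The rational span $\n^\Q$ of $\log\Gamma$ is a Lie algebra of dimension $\dim M$, the \emph{rational Lie algebra of $M$}. Every rational nilpotent Lie algebra arises in this way from a nilmanifold. For a field $E\subset\C$ we put $\n^E=\n^\Q\otimes E$.

\begin{definition}
An automorphism of a rational nilpotent Lie algebra is \emph{Anosov} if its eigenvalues are algebraic units of absolute value different from $1$. An \emph{Anosov Lie algebra} is one that has such an automorphism. A \emph{positive grading} of a Lie algebra is a vector space decomposition $\bigoplus_{i\geq1}V_i$ of it with $[V_i,V_j]\subset V_{i+j}$.
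\end{definition}

\begin{theorem}
\label{thm:dictionary}
Let $M$ be an infra-nilmanifold with rational Lie algebra $\n^\Q$.
\begin{enumerate}[label=(\roman*)]
\item If $M$ admits an Anosov diffeomorphism, then $\n^\Q$ is Anosov. The converse holds if $M$ is a nilmanifold \cite{manning,dekimpe}.
\item $M$ admits an expanding map if and only if $\n^\R$ has a positive grading \cite[Theorem 3.1]{dere17}.
\item For any field $E\subset\C$, the Lie algebra $\n^E$ has a positive grading if and only if $\n^\Q$ has one \cite{cornulier,dere17}.
\end{enumerate}
\end{theorem}

We write $\gamma_1\supset\gamma_2\supset\cdots\supset\gamma_c\neq 0=\gamma_{c+1}$ for the lower central series of a nilpotent Lie algebra of class $c$. Its \emph{type} is $(n_1,\dots,n_c)$, where $n_i=\dim\gamma_i/\gamma_{i+1}$.

\subsection{Galois theory}
\label{sec:galois}

Let $E\subset\C$ be a finite Galois extension of $\Q$ with group $G$. We let $G$ act on the Euclidean space $\R^G$ by the isometries $(\tau v)_\sigma=v_{\tau^{-1}\sigma}$. The logarithmic map from Dirichlet's unit theorem,
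\[
\ell:E^\times\to\R^G,\qquad \ell(\lambda)=\bigl(\log|\sigma^{-1}(\lambda)|\bigr)_{\sigma\in G},
\]
is a $G$-equivariant group morphism. If $|\lambda|\neq1$, then $\ell(\lambda)\neq0$. If $\lambda$ is an algebraic unit, then its norm is $\pm1$, so $\sum_{\sigma\in G}\sigma\ell(\lambda)=0$.

\section{A family of $3$-step Anosov Lie algebras without positive grading}
\label{sec:family}

Let $\g^\Q$ have the basis $X_i$ with $i\in\{\pm1,\pm3,\pm4,\pm5,\pm6,\pm7\}$. Its non-zero brackets are, up to antisymmetry,
\begin{equation}
\label{eq:example}
[X_4,X_{-3}]=[X_5,X_{-4}]=[X_6,X_{-5}]=[X_7,X_{-6}]=X_1,\qquad [X_7,X_{-4}]=X_3,
\end{equation}
and the five brackets obtained by changing the sign of every index. A double bracket $[[X_a,X_b],X_d]$ is non-zero only if $\{a,b\}=\pm\{7,-4\}$ and $d=\mp4$. So it vanishes whenever $a,b,d$ are distinct, which proves the Jacobi identity. The type of $\g^\Q$ is $(8,2,2)$, with $\gamma_2=\spn\{X_{\pm1},X_{\pm3}\}$ and $\gamma_3=\spn\{X_{\pm1}\}$. Note that $[X_i,X_j]$ is always a multiple of $X_{i+j}$, or zero.

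\begin{prop}
\label{prop:nograding}
For every $r\geq0$, the Lie algebra $\g^\R\oplus\R^r$ has no positive grading.
\end{prop}

\begin{proof}
Let $D$ be a derivation, let $d_i$ be the coefficient of $X_i$ in $DX_i$, and put $t_i=d_i+d_{-i}$. If $[X_i,X_j]=X_{i+j}$, then comparing coefficients of $X_{i+j}$ in $DX_{i+j}=[DX_i,X_j]+[X_i,DX_j]$ gives $d_{i+j}=d_i+d_j$. Hence
\[
t_4+t_3=t_5+t_4=t_6+t_5=t_7+t_6,\qquad t_7+t_4=t_3 .
\]
It follows that $t_3=t_5=t_7$ and $t_4=0$. The centralizer of $\gamma_2$ is $D$-invariant and is spanned by $\R^r$ and the $X_i$ with $i\neq\pm4$. On the $2$-dimensional quotient by this centralizer, $D$ has trace $t_4=0$. But a positive grading $\bigoplus V_i$ would give a derivation with only positive eigenvalues, namely multiplication by $i$ on $V_i$.
\end{proof}

\begin{theorem}
\label{thm:examples}
In dimension $12$ and in every dimension $\geq14$, there are infinitely many $3$-step nilmanifolds, with pairwise non-isomorphic rational Lie algebras, which admit an Anosov diffeomorphism but no expanding map.
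\end{theorem}

\begin{proof}
Let $k>1$ be a square-free integer and let $\tau$ be the non-trivial automorphism of $E=\Q(\sqrt k)$. The $\tau$-semilinear involution of $\g^E$ given by $X_i\mapsto X_{-i}$ preserves the bracket. Its fixed points therefore form a rational Lie algebra
\[
\m_k=\Bigl\{\sum_{i>0}\bigl(a_iX_i+\tau(a_i)X_{-i}\bigr)\ \Big|\ a_i\in E\Bigr\}
\]
with $\m_k\otimes\R=\g^\R$. Pell's equation provides a unit $\xi>1$ of $E$ with $\tau(\xi)=\xi^{-1}$. The automorphism $X_i\mapsto\xi^iX_i$ of $\g^E$ preserves $\m_k$, where it acts by $a_i\mapsto\xi^ia_i$, and it is Anosov. The abelian Lie algebra $\Q^r$ is Anosov for $r\geq2$, as one sees from block sums of the companion matrices of $t^2-3t+1$ and $t^3-t-1$. So $\m_k\oplus\Q^r$ is Anosov for $r=0$ and for $r\geq2$. By Theorem \ref{thm:dictionary} and Proposition \ref{prop:nograding}, the corresponding nilmanifolds have the stated dynamical properties.

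It remains to recover $k$ from $\m_k\oplus\Q^r$. After extending scalars to $\C$, each linear form on $\gamma_2/\gamma_3$, composed with the bracket, gives an alternating form on $\gamma_1/\gamma_2$. By \eqref{eq:example}, this form has rank $2$ exactly for the non-zero multiples of the dual vectors $X_3^*$ and $X_{-3}^*$. With respect to the rational structure $\m_k\oplus\Q^r$, these two lines are defined over $E$ and are interchanged by $\tau$. Their field of definition $\Q(\sqrt k)$ is thus an isomorphism invariant.
\end{proof}

\section{Weights of Anosov automorphisms}
\label{sec:weights}

From now on $\n^\Q$ is a nilpotent Lie algebra with an Anosov automorphism $A$. Let $E$ be the splitting field of the characteristic polynomial of $A$, put $G=\gal(E/\Q)$, and write $\n=\n^E$. For $\alpha\in\R^G$, let $\n_\alpha$ be the sum of the generalized eigenspaces of $A$ for the eigenvalues $\lambda$ with $\ell(\lambda)=\alpha$. Then
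\[
\n=\bigoplus_\alpha\n_\alpha,\qquad[\n_\alpha,\n_\beta]\subset\n_{\alpha+\beta},\qquad\sigma(\n_\alpha)=\n_{\sigma\alpha}\ \text{ for }\sigma\in G,\qquad\n_0=0 .
\]
The elements of $\n_\alpha$ are the \emph{weight vectors} of \emph{weight} $\alpha$. In particular, vectors of opposite weights commute.

A \emph{rational subquotient} is a quotient $V$ of two $A$-invariant subspaces of $\n$ that are defined over $\Q$. It has a basis of weight vectors, and we write $W(V)$ for the list of their weights, with multiplicity. By Section \ref{sec:galois},
\begin{quote}
\emph{$W(V)$ is a union of $G$-orbits, and each orbit consists of non-zero vectors of equal length with sum zero.}
\end{quote}

\begin{definition}
A list of $m$ vectors is a \emph{simplex} if it has sum zero and spans a space of dimension $m-1$.
\end{definition}

Every linear relation in a simplex has all its coefficients equal. So if a sum of $k$ of its elements equals a sum of $l$ of its elements, repetitions allowed, then $m$ divides $k-l$.

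\begin{lemma}
\label{lem:small}
Let $V$ be a rational subquotient.
\begin{enumerate}[label=(\roman*)]
\item We have $\dim V\neq1$. If $\dim V=2$, then $W(V)$ is a single orbit $\{\pm\alpha\}$.
\item If $\dim V=3$, then $W(V)$ is a single orbit and a simplex. It contains no two opposite vectors.
\item If $\dim V=4$, then $W(V)$ is a simplex or has the form $\{\pm\alpha,\pm\beta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every orbit has at least two elements, and three distinct vectors of equal length do not lie on a line. This gives (i) and (ii). In (iii) we may assume that $W(V)$ is a single orbit and not a simplex. It then consists of four points on a circle about the origin, with $\alpha_1+\alpha_2=(-\alpha_3)+(-\alpha_4)$. Either both sides vanish, or $\{\alpha_1,\alpha_2\}=\{-\alpha_3,-\alpha_4\}$, because a chord which is not a diameter is determined by its midpoint.
\end{proof}

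\begin{lemma}
\label{lem:coprime}
If the orbits of two weights $\alpha$ and $\beta$ have coprime sizes $a$ and $b$, then these orbits are orthogonal. For either sign, the orbit of $\alpha\pm\beta$ consists of the $ab$ distinct vectors $\alpha'\pm\beta'$ with $\alpha'\in G\alpha$ and $\beta'\in G\beta$.
\end{lemma}

\begin{proof}
The size of the orbit of $(\alpha,\beta)$ is divisible by $a$ and by $b$, so $G$ is transitive on $G\alpha\times G\beta$. The inner product is therefore constant on this set, and the constant is $0$ because $G\alpha$ has sum zero. By orthogonality, $\alpha'\pm\beta'$ determines $\alpha'$ and $\beta'$.
\end{proof}

Put $W_i=W(\gamma_i/\gamma_{i+1})$. Every element of $W_{i+1}$ lies in $W_1+W_i$, so the elements of $W_i$ are sums of $i$ elements of $W_1$. Choose a complement $V_i$ of $\gamma_{i+1}$ in $\gamma_i$ which is spanned by weight vectors.

\begin{lemma}
\label{lem:split}
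The decomposition $\n=V_1\oplus\dots\oplus V_c$ is a positive grading in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $W_1$ is a simplex and $c\leq n_1+1$;
\item $c=3$ and no non-zero bracket of two weight vectors of $V_1$ has its weight in $W_3$;
\item $c\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If it is not a grading, then a bracket of weight vectors of $V_i$ and $V_j$ has a non-zero component in some $V_k$ with $i+j<k\leq c$. Its weight then lies in $W_k$. This is excluded in (ii) and (iii). In (i) it implies that $n_1$ divides $k-i-j$, although $0<k-i-j\leq c-2<n_1$.
\end{proof}

\section{Positive gradings on Anosov Lie algebras}
\label{sec:gradings}

We can now prove that the dimension $12$ in Theorem \ref{thm:examples} is minimal.

\begin{theorem}
\label{thm:main}
An Anosov Lie algebra of dimension at most $11$ has a positive grading. Consequently, if an infra-nilmanifold of dimension at most $11$ admits an Anosov diffeomorphism, then it admits an expanding map.
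\end{theorem}

By Theorem \ref{thm:dictionary} it suffices to find a positive grading of $\n=\n^E$. By Lemma \ref{lem:split}(iii) we may assume that $c\geq3$, and we do so throughout this section. Lemma \ref{lem:small}(i) gives $n_i\geq2$ for all $i\leq c$. The theorem therefore follows from Propositions \ref{prop:large} and \ref{prop:two} below.

\subsection{Case $n_2\geq3$}

In this case the weights alone give the grading.

\begin{prop}
\label{prop:large}
If $n_2\geq3$ and $\dim\n\leq11$, then $\n$ has a positive grading.
\end{prop}

\begin{proof}
Since $n_2\leq\binom{n_1}{2}$, we have $n_1\geq3$. The bound on the dimension gives $n_1\leq6$ and $c\leq4$, and it gives $c=3$ if $n_1+n_2\geq8$. If $W_1$ is a simplex, then Lemma \ref{lem:split}(i) applies. So assume that it is not, which excludes $n_1=3$.
\begin{itemize}
\item \underline{$n_1=4$:} Here $W_1=\{\pm\alpha,\pm\beta\}$. As vectors of opposite weights commute, $[V_1,V_1]$ is spanned by four vectors of weights $\pm(\alpha+\beta)$ and $\pm(\alpha-\beta)$. Any three of these weights include an opposite pair, so $n_2\neq3$ by Lemma \ref{lem:small}(ii). Thus $n_2=4$ and $c=3$, and $V_1\oplus[V_1,V_1]\oplus\gamma_3$ is a positive grading.

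\item \underline{$n_1=5$:} We have $c=3$ and $n_2,n_3\leq4$. If $W_1$ were a single orbit, Lemma \ref{lem:coprime} would make it orthogonal to $W_2$, which lies in its span. So $W_1$ is the union of two orbits $\{\alpha_1,\alpha_2,\alpha_3\}$ and $\{\pm\mu\}$, and the first is a simplex. By Lemma \ref{lem:coprime} the orbit of $\alpha_i\pm\mu$ has six elements, so these are not weights of $\gamma_2$. The two generators of weights $\pm\mu$ thus commute with all generators and are central. Hence a non-zero bracket of two weight vectors of $V_1$ has as its weight a sum of two $\alpha_i$, while each element of $W_3$ is a sum of three. Such sums differ, and Lemma \ref{lem:split}(ii) applies.

\item \underline{$n_1=6$:} The type is $(6,3,2)$. Write $W_3=\{\pm\eta\}$ and $\eta=\alpha+\delta$ with $\alpha\in W_1$ and $\delta\in W_2$. By Lemma \ref{lem:coprime}, $\eta$ is orthogonal to $W_2$ and the orbit of $\alpha=\eta-\delta$ has six elements, so $W_1=\{\pm\eta-\delta'\mid\delta'\in W_2\}$. The orthogonal projection onto $\R\eta$ of a sum of two elements of $W_1$ is therefore $0$ or $\pm2\eta$. No such sum lies in $W_3$, and Lemma \ref{lem:split}(ii) applies.\qedhere
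\end{itemize}
\end{proof}

\subsection{Case $n_2=2$}

We first show that $\n/\gamma_3$ is the direct sum of two Heisenberg algebras and an abelian one. This needs no bound on the dimension.

\begin{lemma}
\label{lem:heisenberg}
Suppose that $n_2=2$. There are weight vectors $x_+,y_+,x_-,y_-,u_1,\dots,u_r$ projecting to a basis of $\n/\gamma_2$ such that $z_\pm=[x_\pm,y_\pm]$ project to a basis of $\gamma_2/\gamma_3$ and all other brackets between these generators lie in $\gamma_3$. Moreover, there are rational subquotients $S$ and $U$ whose weights are those of $x_\pm,y_\pm$ and those of $u_1,\dots,u_r$, respectively.
\end{lemma}

\begin{proof}
Write $W_2=\{\pm\delta\}$ and choose vectors $Z_\pm$ of weights $\pm\delta$ that project to a basis of $\gamma_2/\gamma_3$. The congruence
\[
[v,v']\equiv\omega_+(v,v')Z_++\omega_-(v,v')Z_-\pmod{\gamma_3}
\]
defines two linearly independent alternating forms $\omega_\pm$ on $V=\n/\gamma_2$. They have the same rank, because an element of $G$ which maps $\delta$ to $-\delta$ interchanges their radicals. The intersection of the radicals is $U=\{v\mid[v,\n]\subset\gamma_3\}/\gamma_2$, so $U$ and $S=V/U$ are rational subquotients.

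We say that an alternating form has weight $\alpha$ if it vanishes on all tuples of weight vectors whose weights do not add up to $\alpha$. Then $\omega_\pm$ has weight $\pm\delta$, weights add under the wedge product, and $S^*\subset V^*$ has the same weights as $S$.

We claim that $\dim S\leq4$. As $c\geq3$, there is a non-zero linear form $\varphi$ on $\gamma_3/\gamma_4$ of some weight $\eta\in W_3$. The linear forms $f_\pm(v)=\varphi([v,Z_\pm])$ on $V$ have weights $\eta\mp\delta$ and are not both zero. Applying $\varphi$ to the Jacobi identity gives
\begin{equation}
\label{eq:jacobi}
f_+\wedge\omega_++f_-\wedge\omega_-=0 .
\end{equation}
If one of $f_\pm$ vanishes, then one of $\omega_\pm$ is decomposable. So both have rank $2$ and the claim follows. Otherwise $f_+$ and $f_-$ are independent, since their weights differ. Extend them to a basis of $V^*$ consisting of weight vectors. Expanding \eqref{eq:jacobi} in this basis gives
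\[
\omega_+=f_-\wedge a+f_+\wedge b_+,\qquad\omega_-=f_+\wedge a+f_-\wedge b_-
\]
for linear forms $a$ and $b_\pm$ of weights $-\eta$ and $\pm2\delta-\eta$. Thus $S^*\subset\spn\{f_+,f_-,a,b_+,b_-\}$. These five forms cannot be a basis of $S^*$, since their weights add up to $-\eta\neq0$. This proves the claim.

The independence of $\omega_\pm$ gives $\dim S\geq3$. If $\dim S=3$, then Lemma \ref{lem:coprime} makes $\delta$ orthogonal to $W(S)$, although it is a sum of two elements of $W(S)$. Hence $\dim S=4$, and every $4$-form on $S$ has weight $0$. Since $\omega_\pm\wedge\omega_\pm$ has weight $\pm2\delta$, it vanishes. So both forms have rank $2$, and their radicals in $S$ are complementary planes spanned by weight vectors. Let $x_\pm,y_\pm$ be weight vectors lifting a basis of the radical of $\omega_\mp$ in $S$, and let the $u_j$ be weight vectors lifting a basis of $U$.
\end{proof}

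In the associated graded Lie algebra $\bigoplus\gamma_i/\gamma_{i+1}$, the $u_j$ are central and $x_+,y_+$ commute with $x_-,y_-$. So $[u_j,\gamma_2]\subset\gamma_4$, and for $i\geq2$ the space $\gamma_i/\gamma_{i+1}$ is spanned by the $i$-fold brackets in $x_+,y_+$ and those in $x_-,y_-$. If $c\leq4$, it follows that $\gamma_3$ is spanned by the ten vectors
\begin{equation}
\label{eq:span}
[x,z],\qquad[y,z],\qquad[x,[x,z]],\qquad[x,[y,z]]=[y,[x,z]],\qquad[y,[y,z]],
\end{equation}
where $(x,y,z)$ is $(x_+,y_+,z_+)$ or $(x_-,y_-,z_-)$. In that case $\gamma_2$ is also abelian, because $[\gamma_2,\gamma_3]=0$ and $z_\pm$ have opposite weights.

By Lemma \ref{lem:small}(iii), $W(S)$ is a simplex or consists of two opposite pairs. The weights of $x_+$ and $y_+$ add up to $\delta\neq0$. In the second case we can therefore label the generators so that
\begin{equation}
\label{eq:pairs}
x_\pm\text{ has weight }\pm\alpha,\qquad y_\pm\text{ has weight }\pm\beta,\qquad\alpha+\beta\neq0 .
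\end{equation}

\begin{lemma}
\label{lem:commute}
If $n_2=2$ and $c\leq4$, then the generators in Lemma \ref{lem:heisenberg} can be chosen so that $x_+,y_+$ commute with $x_-,y_-$.
\end{lemma}

\begin{proof}
The four brackets in question lie in $\gamma_3$, and their weights are sums of two elements of $W(S)$. By \eqref{eq:span}, the weights of $\gamma_3$ are sums of three or four such elements. If $W(S)$ is a simplex, then the four brackets must vanish.

Now assume \eqref{eq:pairs}, so that $[x_+,x_-]=[y_+,y_-]=0$. The bracket $[x_+,y_-]$ is a linear combination of those vectors in \eqref{eq:span} which have weight $\alpha-\beta$. The four vectors
\[
[y_+,z_+],\qquad[y_+,[y_+,z_+]],\qquad[x_-,z_-],\qquad[x_-,[x_-,z_-]]
\]
do not occur, because their weights differ from $\alpha-\beta$ by $3\beta$, $4\beta$, $-3\alpha$ and $-4\alpha$. The other six lie in $[x_+,\gamma_2]$ or in $[y_-,\gamma_2]$. Hence
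\[
[x_+,y_-]=[x_+,p]+[q,y_-]
\]
with $p,q\in\gamma_2$ of weights $-\beta$ and $\alpha$. As $\gamma_2$ is abelian, we get $[x_+-q,\,y_--p]=0$. Replace $x_+$ by $x_+-q$ and $y_-$ by $y_--p$, and redefine $z_\pm$ accordingly. This changes neither the weights of the generators nor their classes modulo $\gamma_2$, so all earlier properties persist. The same argument with the signs interchanged achieves $[x_-,y_+]=0$ and alters only $x_-$ and $y_+$.
\end{proof}

With these generators the grading can be written down.

\begin{prop}
\label{prop:two}
If $n_2=2$ and $\dim\n\leq11$, then $\n$ has a positive grading.
\end{prop}

\begin{proof}
We have $n_1=4+r$, where $r=\dim U\neq1$. So either $c=3$ and $r\in\{0,2,3\}$, or $c=4$, $r=0$ and $n_3\leq3$. Choose the generators as in Lemma \ref{lem:commute}.
\begin{itemize}
\item \underline{$c=3$:} We first check that the $u_j$ commute. For $r=2$ they have opposite weights. For $r=3$ we have $n_3=2$, while the weight of $[u_i,u_j]\in\gamma_3$ is the negative of an element of $W(U)$ and so has an orbit of size $3$. Since also $[u_j,\gamma_2]=0$, the subspaces
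\[
\spn\{x_\pm,y_\pm\},\qquad\spn\{z_\pm,u_1,\dots,u_r\},\qquad\gamma_3
\]
form a grading, with degrees $1$, $2$ and $3$.

\item \underline{$c=4$:} By Lemma \ref{lem:split}(i) we may assume \eqref{eq:pairs}. The space $\gamma_3/\gamma_4$ is spanned by $[x_\pm,z_\pm]$ and $[y_\pm,z_\pm]$, of weights $\pm(2\alpha+\beta)$ and $\pm(\alpha+2\beta)$. Any three of these weights include an opposite pair, so $n_3=2$. After interchanging the letters $x$ and $y$ if necessary, $W_3=\{\pm(2\alpha+\beta)\}$.

We can arrange that $[y_\pm,z_\pm]\in\gamma_4$. If $\alpha\neq\beta$, this is automatic, since $\alpha+2\beta\notin W_3$. If $\alpha=\beta$, then $[x_\pm,z_\pm]$ and $[y_\pm,z_\pm]$ have the same weight and are thus dependent modulo $\gamma_4$. A change of basis in each of the two planes $\spn\{x_\pm,y_\pm\}$ then suffices.

Now $w_\pm=[x_\pm,z_\pm]$ project to a basis of $\gamma_3/\gamma_4$. Give
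\[
\spn\{x_\pm\},\qquad\spn\{y_\pm\},\qquad\spn\{z_\pm\},\qquad\spn\{w_\pm\},\qquad\gamma_4
\]
the degrees $1,2,3,4,5$. The last space is central, and basis vectors with opposite signs commute. For equal signs we have $[x,y]=z$ and $[x,z]=w$, the brackets $[x,w]$ and $[y,z]$ lie in $\gamma_4$, and $[y,w]=[x,[y,z]]=0=[z,w]$. So this is a positive grading.\qedhere
\end{itemize}
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

Unequal degrees for the generators cannot be avoided in the last case. Take two copies of the Lie algebra with basis $e_1,\dots,e_5$ and brackets $[e_1,e_i]=e_{i+1}$ for $i=2,3,4$ and $[e_2,e_3]=e_5$. The construction of Section \ref{sec:family} gives their direct sum an Anosov rational form of type $(4,2,2,2)$. The centralizer of $\gamma_2$ has codimension $4$ in this Lie algebra and codimension $2$ in the associated graded one, so no splitting of the lower central series is a grading. The discussion of this type in the arXiv version of \cite[Section 6.2]{dw} passes over the possibility that $0\neq[y,z]\in\gamma_4$, and the degrees $1,\dots,5$ above cover it.

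\end{document}
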